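\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{observation}[thm]{Observation}
\theoremstyle{definition}
\newtheorem*{dfn*}{Definition}
\newtheorem{exmp}{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\RM}{\mathbb{RM}^{(r)}_n}

\begin{document}

\title[Cubes of patterns in random ordered matchings]{Cubes of patterns in random ordered hyper-matchings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two disjoint $r$-subsets of a linearly ordered set interlace according to an \emph{$r$-pattern}. A \emph{$t$-cube} is a family of $2^t$ patterns generated from one of them by $t$ independent flips. Dudek, Grytczuk, Przyby{\l}o, and Ruci\'nski proved that in a random ordered $r$-uniform matching with $n$ edges, the largest sub-matching whose patterns all lie in a given $t$-cube typically has size $\Theta(n^{1/(r-t)})$.

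We prove this theorem by two union bounds, one for each direction, with no concentration inequality. The same method gives a lower bound of the right order for a cube with a face removed, which answers two questions of these authors.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short and self-contained proof of the main theorem of Dudek, Grytczuk, Przyby{\l}o, and Ruci\'nski~\cite{DGPR} on homogeneous sub-matchings of random ordered matchings. We first recall their terminology and what is known.

\subsection{Matchings as words}

Fix $r\ge2$. An \emph{ordered $r$-matching} of \emph{size} $n$ is a partition of a linearly ordered set of $rn$ vertices into $n$ \emph{edges} with $r$ vertices each. Naming the edges by distinct letters and reading the vertices from left to right, we get a word with $r$ copies of every letter. For instance, $\{\{1,3,4\},\{2,5,6\}\}$ becomes $ABAABB$. Over a given alphabet of $n$ letters there are $(rn)!/(r!)^n$ such words, $n!$ for each matching on $[rn]$.

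We write $\RM$ for a uniformly random ordered $r$-matching on $[rn]$. The abbreviation \emph{a.a.s.} means ``with probability tending to $1$ as $n\to\infty$'', and implicit constants may depend on $r$.

\subsection{Patterns and their cliques}

An \emph{$r$-pattern} is an ordered $r$-matching with two edges, written as a word in $A$ and $B$ that starts with $A$. For a set $\cP$ of patterns, a matching is a \emph{$\cP$-clique} if any two of its edges form a member of $\cP$. The size of a largest $\cP$-clique contained in a matching $M$ is denoted by $z_{\cP}(M)$.

A pattern $P$ is \emph{collectable} if there are $\{P\}$-cliques of every size. By \cite[Proposition~2.1]{DGR}, these are exactly the patterns that split into \emph{blocks} as
\begin{equation}\label{split}
P=S_1\cdots S_s,\qquad S_i\in\{A^{\lambda_i}B^{\lambda_i},\,B^{\lambda_i}A^{\lambda_i}\},\qquad \lambda_1+\cdots+\lambda_s=r,
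\end{equation}
where all $\lambda_i\ge1$ and powers denote repetition. We use nothing about $P$ beyond~\eqref{split}, so the reader may take it as the definition.

Dudek, Grytczuk, and Ruci\'nski~\cite{DGR} showed that, a.a.s., $z_{\{P\}}(\RM)=\Theta(n^{1/r})$ for every collectable $P$. Anastos, Jin, Kwan, and Sudakov~\cite{AJKS} then proved that $z_{\{P\}}(\RM)/n^{1/r}$ converges in probability to a constant. For $r=2$ the constants had been found much earlier by Justicz, Scheinerman, and Winkler~\cite{JSW} and by Baik and Rains~\cite{BR}.

\subsection{Cubes of patterns}

Let $P$ be as in~\eqref{split}, and let $\pi$ be a partition $[s]=T_0\cup\cdots\cup T_t$ into nonempty sets with $1\in T_0$. In particular, $0\le t\le r-1$. The blocks $S_i$ with $i\in T_j$ make up the $j$-th \emph{mega-block} of $P$. To \emph{flip} a block or a mega-block is to interchange $A$ and $B$ in it.

\begin{dfn*}[\cite{DGPR}]
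For $F\subseteq[t]$, let $P_F$ be the result of flipping the mega-blocks of $P$ indexed by $F$. The family $\cC(P,\pi)=\{P_F: F\subseteq[t]\}$ is a \emph{$t$-cube}.
\end{dfn*}

\begin{exmp}\label{ex}
For $P=AB|BBAA|AB$, $T_0=\{1,3\}$, and $T_1=\{2\}$, the $1$-cube $\cC(P,\pi)$ consists of $P$ and $P_{\{1\}}=AB|AABB|AB$.
\end{exmp}

Here is the theorem we are going to reprove.

\begin{thm}[{\cite[Theorem 2.4]{DGPR}}]\label{old}
For every $r\ge2$ and every $t$-cube $\cC=\cC(P,\pi)$ of $r$-patterns, a.a.s.,
\[
z_{\cC}(\RM)=\Theta\big(n^{1/(r-t)}\big).
\]
\end{thm}

In~\cite{DGPR} the upper bound comes from a description of all $\cC$-cliques as concatenations of matchings. Most of the work goes into the lower bound. There the authors blow up a product of cliques, replace it by an isomorphic hypergraph, and bound the expected size of a largest suitable matching in it by the deletion method. They then apply Talagrand's inequality for random permutations and compare the median with the mean. The conference version~\cite{DGPRconf}, which treats $t=1$, also relies on an inequality of Talagrand type. We know of no other proof of Theorem~\ref{old}.

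\section{New results}

\subsection{Cubes revisited}

Our proof gives Theorem~\ref{old} in the following explicit form.

\begin{thm}\label{main}
Let $r\ge2$, let $\cC=\cC(P,\pi)$ be a $t$-cube of $r$-patterns, and set $d=r-t$. Then, with probability $1-\exp(-\Omega(n^{1/d}))$,
\[
(n/12^r)^{1/d}<z_{\cC}(\RM)<3n^{1/d}.
\]
\end{thm}

Two ideas are retained from~\cite{DGPR}. The first is to count cliques by tuples of permutations. The second is to give some edges \emph{types}, which are vectors with $t+1$ coordinates, so that edges whose types differ in every coordinate form a clique.

The main change is in how we find many such edges: we take \emph{any maximal} family of them. If it is small, then a large box of types contains no edge at all. There are so few boxes that the union bound excludes this. This is the folklore argument for large matchings in random graphs, and here it replaces the deletion method, Talagrand's inequality, and the passage from median to mean. In addition, we read the permutations and the types directly from~\eqref{split}, so no auxiliary hypergraphs are needed.

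\subsection{Cubes with a face removed}

For $1\le u\le t$, let
\[
\cC_u=\{P_F:\ F\subseteq[t],\ F\cap[u]\ne\varnothing\}
\]
be the cube $\cC(P,\pi)$ without a face of codimension $u$. Using a theorem of Gunby and P\'alv\"olgyi~\cite{GP}, it was shown in \cite[Proposition~2.5]{DGPR} that, a.a.s., $z_{\cC_u}(\RM)=O(n^{1/(r-t+1/u)})$. (Our $t$ is called $t+u$ there.) This bound was proved to be tight for $u=1$ and for $t=r-1$, and the general case was posed as a problem in \cite[Section~8.1]{DGPR}. A variant of our argument settles it.

\begin{prop}\label{face}
For every $t$-cube of $r$-patterns and every $1\le u\le t$, a.a.s.,
\[
z_{\cC_u}(\RM)=\Omega\big(n^{1/(r-t+1/u)}\big).
\]
\end{prop}

\begin{exmp}
Take $P=AABB|AB|AB$ and $t=u=2$. Then
\[
\cC_2=\{AABB|BA|AB,\ AABB|AB|BA,\ AABB|BA|BA\},
\]
and the two bounds together give, a.a.s., $z_{\cC_2}(\mathbb{RM}^{(4)}_n)=\Theta(n^{2/5})$. So exponents other than $1/i$ and $1-1/i$, with $i$ an integer, do occur. This answers another question from \cite[Section~8.1]{DGPR}.
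\end{exmp}

\subsection{Organization}

The whole proof of Theorem~\ref{main} is in Sections~\ref{tool}--\ref{lower}. Proposition~\ref{face}, which plays no role in it, is proved in Section~\ref{secface}, and we end with two open problems. From now on $P$ and $\pi$ are fixed, $\cC=\cC(P,\pi)$, $d=r-t$, and $z=z_{\cC}(\RM)$.

\section{A probabilistic tool}\label{tool}

We generate $\RM$ with independent edges. This is standard for random intervals~\cite{S,JSW}, and independent random points are also used in~\cite{AJKS}.

Let each of $n$ edges consist of $r$ points of $[0,1)$, all $rn$ points being uniform and independent. Almost surely the points are distinct, and all their orderings are equally likely. Hence any $k$ given edges spell each of the $(rk)!/(r!)^k$ possible words with the same probability. In particular, the ordered matching formed by all $n$ edges is distributed as $\RM$.

\section{Cubes -- the upper bound}\label{upper}

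\begin{observation}\label{count}
Over a given alphabet of $k$ letters, at most $(k!)^{t+1}$ words represent $\cC$-cliques of size $k$.
\end{observation}

\begin{proof}
For $j=0,\dots,t$, set $p_j=\lambda_1+\cdots+\lambda_i$, where $i=\min T_j$. Given the word of a $\cC$-clique, let $\sigma_j$ list the $k$ letters in the order of their $p_j$-th occurrences. We claim that $\sigma_0,\dots,\sigma_t$ determine the word.

Take any two letters and call them $A$ and $B$. They spell $P$ with some mega-blocks flipped (the $0$-th among them if $B$ comes first). The $p_j$-th $A$ and the $p_j$-th $B$ lie in one block of the $j$-th mega-block, so $\sigma_j$ tells us whether this mega-block is flipped. Thus we know how every two letters interlace, and this determines the word.
\end{proof}

What remains is the classical first moment calculation for longest chains (cf.~\cite{BW}).

\begin{proof}[Proof of Theorem~\ref{main}, upper bound]
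Let $k=\lceil3n^{1/d}\rceil$. Multiplying the inequalities $(a-1)r+b\ge ab$ over all $a\in[k]$ and $b\in[r]$ gives $(rk)!\ge(k!)^r(r!)^k$. So, by Observation~\ref{count} and the union bound over all sets of $k$ edges,
\[
\Pr(z\ge k)\le\binom nk\frac{(k!)^{t+1}}{(rk)!/(r!)^k}
\le\frac{n^k}{(k!)^{d}}
\le\left(\frac{en^{1/d}}{k}\right)^{dk}
\le\left(\frac e3\right)^{dk}.\qedhere
\]
\end{proof}

\section{Cubes -- the lower bound}\label{lower}

\subsection{Preparations}\label{prep}

Given an integer $m\ge1$, turn $P$ into a word of length $rm$ by substituting, block by block,
\[
A^{\lambda}B^{\lambda}\mapsto1^{\lambda}2^{\lambda}\cdots m^{\lambda},
\qquad
B^{\lambda}A^{\lambda}\mapsto m^{\lambda}\cdots2^{\lambda}1^{\lambda}.
\]
Cut $[0,1)$ into $rm$ equal intervals, called \emph{cells}, and label them from left to right by this word. The cells that come from $S_i$ form the $i$-th \emph{segment}.

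A vector $h=(h_0,\dots,h_t)\in[m]^{t+1}$ selects $r$ cells: for every $j$ and every $i\in T_j$, the $\lambda_i$ cells labeled $h_j$ in the $i$-th segment. An edge has \emph{type} $h$ if it has one point in each of these cells. Different vectors select different sets of cells, so an edge has at most one type. As in~\cite{DGPR}, types $g$ and $h$ are \emph{totally distinct} if $g_j\ne h_j$ for all $j$.

\begin{observation}\label{types}
Two edges of totally distinct types $g$ and $h$, where $g_0<h_0$, form the pattern $P_F\in\cC$ with $F=\{j:g_j>h_j\}$.
\end{observation}

\begin{proof}
Write $A$ for the edge of type $g$ and $B$ for the other one. For $i\in T_j$, their points in the $i$-th segment spell $S_i$ if $g_j<h_j$, and the flip of $S_i$ if $g_j>h_j$.
\end{proof}

\noindent\textbf{Example~\ref{ex}, continued.}
For $m=3$ the twelve cells are labeled $123|332211|123$. An edge of type $(1,3)$ occupies cells number $1,4,5,10$, and an edge of type $(2,1)$ occupies cells number $2,8,9,11$. Together they spell $AB|AABB|AB=P_{\{1\}}$.

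\medskip

Call a set $L\subseteq[m]^{t+1}$ \emph{vacant} if no edge has its type in $L$. A given edge has a given type with probability $r!/(rm)^r\ge(3m)^{-r}$. As the edges are independent, every fixed $L$ satisfies
\begin{equation}\label{vacant}
\Pr(L\text{ is vacant})=\left(1-\frac{|L|\,r!}{(rm)^r}\right)^n\le\exp\left(-\frac{n|L|}{(3m)^r}\right).
\end{equation}

\subsection{Proof of Theorem~\ref{main}, lower bound}

Let $k=\lfloor(n/12^r)^{1/d}\rfloor$, with $n$ so large that $k\ge1$, and let $m=2k$. Take a maximal set $N$ of edges that have types, any two of them totally distinct. By Observation~\ref{types}, $N$ is a $\cC$-clique.

Suppose that $z\le k$. Then $|N|\le k$, so for each $j=0,\dots,t$ there is a $k$-element set $L_j\subseteq[2k]$ of values which no edge of $N$ uses as the $j$-th coordinate of its type. The box $L_0\times\cdots\times L_t$ is vacant, since an edge with its type in this box could be added to $N$.

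There are $\binom{2k}{k}^{t+1}\le4^{rk}$ such boxes, each of size $k^{t+1}$. By the union bound, \eqref{vacant}, and the inequalities $n\ge12^rk^{r-t}$ and $2^r\ge2r$,
\[
\Pr(z\le k)\le4^{rk}\exp\left(-\frac{nk^{t+1}}{(6k)^r}\right)
\le4^{rk}\exp(-2^rk)\le\left(\frac2e\right)^{2rk}.
\]
As $z$ is an integer, $z>k$ implies $z>(n/12^r)^{1/d}$. This completes the proof of Theorem~\ref{main}, and hence of Theorem~\ref{old}.\qed

\section{Removing a face and proof of Proposition~\ref{face}}\label{secface}

We keep the set-up of Section~\ref{prep}, but confine the first $u+1$ coordinates of the types to the standard antichain in a coarser grid, namely a layer of constant sum.

\begin{proof}[Proof of Proposition~\ref{face}]
For large $n$, let $q$ be the largest integer with $4r^23^rq^{ud+1}\le n$, and set
\[
m=q^u=\Theta\big(n^{1/(d+1/u)}\big),\qquad D=m^t/q.
\]
Split $[m]$ into $q$ equal intervals, numbered from left to right. The \emph{zone} of a type $h$ is the vector in $[q]^{u+1}$ listing the intervals that contain $h_0,\dots,h_u$. Each zone contains $m^{t+1}/q^{u+1}=D$ types.

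The coordinate sum of a zone takes at most $rq$ values, so we can fix a set $Z$ of at least $m/r$ zones with a common sum. Any $u$ coordinates of a member of $Z$ determine the remaining one, so $|Z|\le m$. Call a type \emph{admissible} if its zone is in $Z$. There are at least $mD/r$ admissible types, and at most $D$ of them have a prescribed value in a prescribed coordinate $j$. To see the latter, pick $j'\in\{0,\dots,u\}\setminus\{j\}$. The coordinates other than $j$ and $j'$ can be chosen in $m^{t-1}$ ways, and then at most $m/q$ choices remain for coordinate $j'$.

Take a maximal set $N$ of edges whose types are admissible, pairwise totally distinct, and in pairwise different zones. Let $g$ and $h$ be two of these types, with $g_0<h_0$. Their zones are different but have equal sums, so $g_j>h_j$ for some $j\le u$, and necessarily $j\ne0$. By Observation~\ref{types}, $N$ is a $\cC_u$-clique.

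Let $L$ be the set of admissible types that share neither a zone nor a coordinate with the type of any edge of $N$. By maximality, $L$ is vacant. Each edge of $N$ excludes at most $(t+2)D\le2rD$ admissible types, so $|N|\le m/(4r^2)$ implies $|L|\ge mD/(2r)$. Moreover, $L$ is determined by one subset of $Z$ and $t+1$ subsets of $[m]$, which leaves at most $2^{(t+2)m}\le4^{rm}$ possibilities for $L$. Since $nD/m^r=n/q^{ud+1}\ge4r^23^r$, the union bound and~\eqref{vacant} yield
\[
\Pr\left(z_{\cC_u}(\RM)\le\frac m{4r^2}\right)
\le4^{rm}\exp\left(-\frac{nmD}{2r(3m)^r}\right)
\le\left(\frac2e\right)^{2rm}=o(1).\qedhere
\]
\end{proof}

\section{Open problems}

\subsection{Limit constants}
We did not optimize the constants in Theorem~\ref{main}. The ratio $z_{\cC}(\RM)/n^{1/(r-t)}$ converges in probability when $t=0$, by \cite[Theorem~1.10]{AJKS}, and when $t=r-1$, by \cite[Theorem~2.1]{DGPR}. Does it converge for every $t$-cube?

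\subsection{Other subsets of a cube}
The order of magnitude of $z_{\cP}(\RM)$ is now known when $\cP$ is a cube or a cube with one face removed. What is it for an arbitrary nonempty subset $\cP$ of a cube? In particular, is it always a rational power of $n$?

\end{document}
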